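\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\cl}{cl}
\newcommand{\NN}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Regularity of symbolic powers and greedy bases]{Regularity of symbolic powers and greedy bases of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minh and Trung proved that the $t$-th symbolic power of the Stanley--Reisner ideal of a matroid $M$ has regularity $c(M)(t-1)+r(\core(M))+1$. We give a short, self-contained proof. Sorting the monomials by their greedy bases yields a filtration whose factors are shifted polynomial rings, and the shifts are read off from fundamental circuits. The Cohen--Macaulay property of the symbolic powers is proved along the way.
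\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a homogeneous ideal of $S=K[x_1,\ldots,x_n]$, where $K$ is any field. The Castelnuovo--Mumford regularity of the powers $I^t$ is eventually a linear function of $t$ \cite{CHT,K}. For the symbolic powers $I^{(t)}$ this can fail, even when $I$ is a squarefree monomial ideal \cite{DHNT}. Stanley--Reisner ideals of matroids behave much better: Minh and T.~N.~Trung \cite[Theorem 4.5]{MT2} found a linear formula that holds from $t=1$ on. It involves the size $c(M)$ of a largest circuit of $M$ and the rank of the matroid $\core(M)$ obtained by deleting the coloops. Our aim is a simpler proof of their theorem.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it Let $\Delta$ be the independence complex of a matroid $M$, with $I_\Delta\ne0$. For every $t\geqslant1$, the ring $S/I_\Delta^{(t)}$ is Cohen--Macaulay and
$$\reg(I_\Delta^{(t)})=c(M)(t-1)+r(\core(M))+1.$$}

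The proof in \cite{MT2} takes as input the Cohen--Macaulay property, which is a theorem of Minh and N.~V.~Trung \cite{MT1} and of Varbaro \cite{V}. It then applies Takayama's formula and studies the homology of degree complexes by induction on links and deletions. One step of the induction needs Edmonds' covering theorem and a separate bound on arboricity. Lyle and Mantero \cite{LM} later gave an elementary proof, which is the work closest to ours. They polarize $I_\Delta^{(t)}$, show that the Alexander dual of the polarization has linear quotients for a carefully chosen order, and analyze the resulting colon ideals. Linear quotients of this dual had also been used by Bandari and Soleyman Jahan \cite{BS}, to show that $S/I_\Delta^{(t)}$ is clean, that is, filtered by quotients of $S$ by minimal primes of $I_\Delta$.

We write down such a filtration directly in $S$. Regard the exponents of a monomial as weights on the ground set of $M$, and take the basis of largest weight, breaking ties in a fixed way. The weight of the complement of this basis decides whether the monomial lies in $I_\Delta^{(t)}$, and we filter by that weight. Each factor then has explicit monomial generators, and the regularity is found by counting their degrees. There is no induction on $M$ or $t$, no simplicial homology, no polarization and no Alexander duality. We use only the basic properties of fundamental circuits and the long exact sequence of local cohomology.

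The ingredients are classical. Lemma \ref{greedy} is the optimality criterion behind the greedy algorithm (see \cite{Ed}). For $t=1$ our filtration corresponds, as in Dress \cite{D}, to the lexicographic shelling of $\Delta$ and its description by internal activity (see \cite{Bj}). For general $t$, the pairs $(B,\vb)$ that index our generators also index the facets of the polarized complex in \cite{BS,LM}. What we add is the use of one weight function to order these pairs, and the closed formula \eqref{u} for the generators that results.

The arboricity bound, which is the second theorem of \cite{MT2}, plays no part in our argument. It too has a proof of a few lines, which we include.

\medskip
\noindent{\bf Theorem \ref{arb}.} {\it If $M$ is a loopless matroid on a nonempty set, then $a(M)\leqslant c(M^*)$.}
\medskip

Section 2 fixes notation and recalls standard facts. Section 3 contains the combinatorics: two lemmas on weighted bases, and Theorem \ref{arb}. In Section 4 we construct the filtration and deduce Theorem \ref{main}.

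\section{Preliminaries}

We refer to \cite{O} for matroids and to \cite{Ei} for regularity. Throughout, $\NN=\{0,1,2,\ldots\}$, and $|\vb|$ is the sum of the entries of a vector $\vb$.

\subsection{Matroids}

Let $M$ be a matroid on $V=\{1,\ldots,n\}$, with set of bases $\B(M)$, rank $r=r(M)$ and dual $M^*$. Loops and coloops are allowed. Except in Theorem \ref{arb}, we assume that $M$ has a circuit, so that its \emph{circumference} $c(M)$, the largest size of a circuit, is defined. A \emph{coloop} is an element that lies in every basis, or equivalently in no circuit. Deleting all coloops gives the matroid $\core(M)$.

For $B\in\B(M)$ and $j\notin B$, the set $B\cup\{j\}$ contains a unique circuit, the \emph{fundamental circuit} $C(j,B)$. We need two standard properties of it.
\begin{enumerate}
\item[(F1)] If $i\in C(j,B)\setminus\{j\}$, then $(B\setminus\{i\})\cup\{j\}$ is a basis.
\item[(F2)] An element of $B$ lies in some $C(j,B)$ if and only if it is not a coloop. There are exactly $r(\core(M))$ such elements of $B$.
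\end{enumerate}

\subsection{Symbolic powers and regularity}

The independent sets of $M$ form a simplicial complex $\Delta$. Write $I=I_\Delta$ for its Stanley--Reisner ideal; our assumption that $M$ has a circuit says just that $I\neq0$. The minimal primes of $I$ are the ideals $P_B=(x_j\mid j\notin B)$ for $B\in\B(M)$, and $I^{(t)}=\bigcap_{B}P_B^t$. So for $\va\in\NN^n$,
\begin{equation}\label{member}
x^{\va}\in I^{(t)}\iff \sum_{j\notin B}a_j\geqslant t\ \text{ for all }B\in\B(M).
\end{equation}

Let $\m=(x_1,\ldots,x_n)$. The regularity of a finitely generated graded $S$-module $L\neq0$ is
$$\reg(L)=\max\{i+e\mid H^i_\m(L)_e\neq0\},$$
and $\reg(J)=\reg(S/J)+1$ for a nonzero proper homogeneous ideal $J$.

\begin{lem}\label{reg}
Suppose that a graded $S$-module $L\neq0$ has a finite filtration whose factors are finite direct sums of modules $(S/P_B)(-d)$ with $B\in\B(M)$. Then $L$ is Cohen--Macaulay of dimension $r$, and $\reg(L)$ is the largest $d$ that occurs.
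\end{lem}

\begin{proof}
As $S/P_B$ is a polynomial ring in $r$ variables, the local cohomology of $(S/P_B)(-d)$ vanishes except for $H^r_\m$, whose top degree is $d-r$. By the long exact sequences, $H^i_\m(L)=0$ for $i\neq r$, and $H^r_\m(L)$ is filtered by the modules $H^r_\m$ of the factors. Both claims follow.
\end{proof}

\section{Greedy bases and the circumference of a matroid}

For $\va\in\NN^n$ and $B\in\B(M)$, put
$$v_B(\va)=\sum_{j\notin B}(a_j+2^{-j})\qquad\text{and}\qquad v(\va)=\min_{B\in\B(M)}v_B(\va).$$
The integer part of $v_B(\va)$ is $\sum_{j\notin B}a_j$. Its fractional part is $\eps_B=\sum_{j\notin B}2^{-j}$, which determines $B$. The minimum is therefore attained at exactly one basis, which we call the \emph{greedy basis} of $\va$.

We now describe the monomials with a given greedy basis. For $B\in\B(M)$ and $\vb\in\NN^{V\setminus B}$, define
\begin{equation}\label{u}
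u_{B,\vb}=\prod_{j\notin B}x_j^{b_j}\prod_{i\in B}x_i^{m_i},\qquad
m_i=\max_{\substack{j\notin B\\ i\in C(j,B)}}\bigl(b_j+\chi(i>j)\bigr).
\end{equation}
Here $\chi(i>j)$ is $1$ if $i>j$ and $0$ otherwise, and an empty maximum is $0$.

\begin{lem}\label{greedy}
Let $B\in\B(M)$ and $\va\in\NN^n$, and let $\vb$ be the restriction of $\va$ to $V\setminus B$. Then $B$ is the greedy basis of $\va$ if and only if $u_{B,\vb}$ divides $x^{\va}$.
\end{lem}

\begin{proof}
Put $w_i=a_i+2^{-i}$. These numbers are distinct, and for $i\neq j$ we have $w_i>w_j$ exactly when $a_i\geqslant a_j+\chi(i>j)$. So $u_{B,\vb}$ divides $x^{\va}$ if and only if
\begin{equation}\label{local}
w_i>w_j\quad\text{for all }j\notin B\text{ and all }i\in C(j,B)\setminus\{j\}.
\end{equation}
The greedy basis satisfies \eqref{local}, since otherwise the exchange (F1) would lower $v_B(\va)$.

It remains to see that two distinct bases $B,B'$ cannot both satisfy \eqref{local}. Suppose they do, and let $j$ be the element of their symmetric difference with the largest $w_j$, say $j\in B'\setminus B$. The circuit $C(j,B)$ has an element $i\notin B'$. Then $i\in B\setminus B'$ and $w_i>w_j$, contrary to the choice of $j$.
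\end{proof}

\begin{lem}\label{degree}
For all $B\in\B(M)$ and $\vb\in\NN^{V\setminus B}$,
$$\deg u_{B,\vb}\leqslant c(M)\,|\vb|+r(\core(M)).$$
For a suitable numbering of $V$, equality is attained for every value of $|\vb|$.
\end{lem}

\begin{proof}
If $i\in B$ is a coloop, then $m_i=0$. For the other $r(\core(M))$ elements of $B$, we bound the maximum by a sum:
$$m_i\leqslant1+\sum_{j\notin B,\ i\in C(j,B)}b_j.$$
Each $b_j$ appears in $|C(j,B)|-1$ of these sums, and once more as the exponent of $x_j$. Hence
$$\deg u_{B,\vb}\leqslant r(\core(M))+\sum_{j\notin B}|C(j,B)|\,b_j\leqslant r(\core(M))+c(M)\,|\vb|.$$

For equality, take a circuit $C$ of size $c(M)$, an element $j\in C$, and a basis $B\supseteq C\setminus\{j\}$. Then $j\notin B$ and $C(j,B)=C$. Number $V$ so that the elements of $B$ come last. Given $s\in\NN$, let $b_j=s$ and let the other entries of $\vb$ be $0$. Then $m_i=s+1$ for $i\in C\setminus\{j\}$, and by (F2), $m_i=1$ for every other $i\in B$ that is not a coloop. So $\deg u_{B,\vb}=c(M)s+r(\core(M))$.
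\end{proof}

The next result is not used in Section 4. Recall that the \emph{arboricity} $a(M)$ is the least number of bases whose union is $V$. The partition in the proof is well known; it is a standard coloring in the sense of \cite{BeS}.

\begin{thm}\label{arb}
If $M$ is a loopless matroid on a nonempty set, then $a(M)\leqslant c(M^*)$.
\end{thm}

\begin{proof}
Fix a basis $B=\{e_1,\ldots,e_r\}$ and let $F_k=\cl\{e_1,\ldots,e_k\}$, where $\cl$ denotes closure. As $F_0=\emptyset$, the sets $D_k=F_k\setminus F_{k-1}$ partition $V$. The hyperplane $H_k=\cl(B\setminus\{e_k\})$ contains $F_{k-1}$ but not $F_k$. Since $F_k=\cl(F_{k-1}\cup\{e\})$ for every $e\in D_k$, it follows that $D_k\subseteq V\setminus H_k$. The latter set is a circuit of $M^*$, so $|D_k|\leqslant c(M^*)$.

Thus $V$ is a union of $c(M^*)$ sets that each meet every $D_k$ at most once. Such a set is independent: listed by increasing $k$, none of its elements lies in the closure of the earlier ones. Extend each of these sets to a basis.
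\end{proof}

\section{The regularity of symbolic powers}

Fix $t\geqslant1$. By \eqref{member}, a monomial $x^{\va}$ lies in $I^{(t)}$ if and only if $v(\va)\geqslant t$. We filter $S/I^{(t)}$ by the smaller values of $v$.

\begin{lem}\label{filtration}
The module $S/I^{(t)}$ has a finite filtration by graded submodules whose factors are
$$\bigoplus_{\vb\in\NN^{V\setminus B},\ |\vb|=s}(S/P_B)(-\deg u_{B,\vb}),$$
one for each $B\in\B(M)$ and each $s\in\{0,\ldots,t-1\}$.
\end{lem}

\begin{proof}
List the numbers $s+\eps_B$ as $\lambda_1<\cdots<\lambda_N$, and put $\lambda_{N+1}=t$. Every value of $v$ below $t$ is on this list. Let $J_k$ be the $K$-span of the monomials $x^{\va}$ with $v(\va)\geqslant\lambda_k$. Since $v$ is nondecreasing in each coordinate, we obtain a chain of ideals
$$S=J_1\supseteq J_2\supseteq\cdots\supseteq J_{N+1}=I^{(t)}.$$

Let $\lambda_k=s+\eps_B$. A $K$-basis of $J_k/J_{k+1}$ is given by the monomials $x^{\va}$ with $v(\va)=\lambda_k$, that is, with greedy basis $B$ and $\sum_{j\notin B}a_j=s$. By Lemma \ref{greedy}, these are exactly the products of some $u_{B,\vb}$, $|\vb|=s$, with a monomial in the variables $x_i$, $i\in B$. So $J_k/J_{k+1}$ is a free $K[x_i\mid i\in B]$-module on these $u_{B,\vb}$.

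Finally, $P_B$ annihilates $J_k/J_{k+1}$. Indeed, let $v(\va)=\lambda_k$ and $j\notin B$. Increasing $a_j$ by $1$ raises $v_B(\va)$ to $\lambda_k+1$, and every other $v_{B'}(\va)$ exceeded $\lambda_k$ already. Hence $x_jx^{\va}\in J_{k+1}$.
\end{proof}

\begin{thm}\label{main}
Let $\Delta$ be the independence complex of a matroid $M$, with $I_\Delta\ne0$. For every $t\geqslant1$, the ring $S/I_\Delta^{(t)}$ is Cohen--Macaulay and
$$\reg(I_\Delta^{(t)})=c(M)(t-1)+r(\core(M))+1.$$
\end{thm}

\begin{proof}
Renumbering the variables affects neither claim, so we number $V$ as in Lemma \ref{degree}. By Lemmas \ref{filtration} and \ref{reg}, the ring $S/I^{(t)}$ is Cohen--Macaulay, and its regularity is the largest degree of a monomial $u_{B,\vb}$ with $|\vb|\leqslant t-1$. By Lemma \ref{degree}, that degree is $c(M)(t-1)+r(\core(M))$. Adding $1$ gives $\reg(I^{(t)})$.
\end{proof}

\begin{exm}
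Let $M$ be the uniform matroid of rank $1$ on three elements, so that $I=(x_1x_2,x_1x_3,x_2x_3)$ and $c(M)=2$. For $t=2$, the monomials $u_{B,\vb}$ are as follows.
$$\begin{array}{c|ccc}
 & B=\{1\} & B=\{2\} & B=\{3\}\\ \hline
|\vb|=0 & 1 & x_2 & x_3\\
|\vb|=1 & x_1x_2,\ x_1x_3 & x_1x_2^2,\ x_2x_3 & x_1x_3^2,\ x_2x_3^2
\end{array}$$
The largest degree is $3$, so $\reg(I^{(2)})=4$.
\end{exm}

The filtration gives a little more at no extra cost. The Cohen--Macaulay property in the following statement is known; see H\`a and Minh \cite{HM}.

\begin{cor}
Let $0\leqslant q<t$, and put $I^{(0)}=S$. Then $I^{(q)}/I^{(t)}$ is a Cohen--Macaulay module of regularity $c(M)(t-1)+r(\core(M))$, with Hilbert series
$$\frac1{(1-z)^{r}}\sum_{B\in\B(M)}\ \sum_{\substack{\vb\in\NN^{V\setminus B}\\ q\leqslant|\vb|<t}}z^{\deg u_{B,\vb}}.$$
\end{cor}

\begin{proof}
In the proof of Lemma \ref{filtration} we have $I^{(q)}=J_k$, where $k$ is the least index with $\lambda_k\geqslant q$. So $I^{(q)}/I^{(t)}$ is filtered by the factors with $q\leqslant s<t$. Their Hilbert series add up to the stated one, and Lemmas \ref{reg} and \ref{degree} give the rest.
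\end{proof}

\end{document}
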